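\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\na}{{\nabla}}

\numberwithin{equation}{section}

\begin{document}

\title[Strong-form stability without Clarkson's inequalities]{A note on strong-form Sobolev stability without Clarkson's inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Neumayer's theorem reducing gradient stability for the Sobolev inequality to stability in $L^{p^*}$. The proof does not use Clarkson's inequalities, and one computation covers all $p\in(1,n)$. For $p<2$, it also lowers the exponent in the theorem from $p/(p-1)$ to $2$.
\end{abstract}

\maketitle

\section{Introduction}

The Sobolev inequality bounds the size of a function on Euclidean space by the size of its gradient. Let $n\geq 2$ and $p\in(1,n)$, set $p^*=np/(n-p)$ and $p'=p/(p-1)$, and write $\dot W^{1,p}(\R^n)$ for the set of $u\in L^{p^*}(\R^n)$ with $|\na u|\in L^p(\R^n)$. With $S=S(n,p)>0$ denoting the optimal constant, the inequality reads
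\begin{equation}\label{Sobolev}
\|\na u\|_p\geq S\|u\|_{p^*}\qquad\text{for all }u\in\dot W^{1,p}(\R^n).
\end{equation}
Its extremal functions, found by Aubin \cite{Aub76} and Talenti \cite{Tal76}, form the family
\[
\M=\Big\{x\mapsto c\,\big(1+|\mu(x-y)|^{p'}\big)^{(p-n)/p}\ :\ c\in\R,\ \mu>0,\ y\in\R^n\Big\}.
\]
All that we need to know about $\M$ is that $\|\na v\|_p=S\|v\|_{p^*}$ for $v\in\M$.

The stability problem, which goes back to Brezis and Lieb \cite{BL85}, is to estimate how far a near-extremal function can lie from $\M$. For $u\neq0$ and $\alpha\geq1$, we define the {\it asymmetry} and the {\it deficit} by
\[
A(u)=\inf_{v\in\M}\frac{\|\na u-\na v\|_p}{\|u\|_{p^*}}\,,
\qquad
\delta_\alpha(u)=\frac{\|\na u\|_p^\alpha-S^\alpha\|u\|_{p^*}^\alpha}{\|u\|_{p^*}^\alpha}\,.
\]

Bianchi and Egnell \cite{BE91} solved the problem for $p=2$. For general $p$, Cianchi, Fusco, Maggi, and Pratelli \cite{CFMP09} obtained an estimate for the $L^{p^*}$ distance to $\M$, recalled in Theorem~\ref{CFMP Theorem} below, and Figalli and Neumayer \cite{FN19} reached the level of gradients when $p\geq2$. Neumayer \cite{Neu20} then showed that, for every $p\in(1,n)$, the gradient distance is controlled by the deficit and the $L^{p^*}$ distance together. Gradient stability with the optimal exponent $\max\{2,p\}$ was later proved by Figalli and Zhang \cite{FZ22} through a much more involved analysis.

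The purpose of this note is to give a simpler proof of Neumayer's reduction theorem, in the following slightly more general form.

\begin{theorem}\label{MainThm}
Let $n\geq2$, $p\in(1,n)$, and $\alpha\geq\max\{2,p\}$. If $u\in\dot W^{1,p}(\R^n)$ and $v\in\M$ satisfy $\|u\|_{p^*}=\|v\|_{p^*}>0$, then
\begin{equation}\label{eqn: main}
\left(\frac{\|\na u-\na v\|_p}{\|u\|_{p^*}}\right)^{\alpha}
\leq C_1\,\delta_\alpha(u)+C_2\,\frac{\|u-v\|_{p^*}}{\|u\|_{p^*}}\,,
\end{equation}
where $C_1=2^{\alpha+2}p'$ and $C_2=2^{\alpha+1}\alpha\,p'S^\alpha$.
\end{theorem}

The choice $\alpha=\max\{p,p'\}$ is exactly \cite[Theorem 1.1]{Neu20}: for this $\alpha$, the deficit used there is $\delta_\alpha$, and $C_1$ and $C_2$ depend only on $n$ and $p$. When $p<2$, we may also take $\alpha=2<p'$. As in \cite{Neu20}, gradient stability then follows from \cite{CFMP09}.

\begin{corollary}\label{MainCor}
Let $n$, $p$, and $\alpha$ be as above, and let $\beta_0$ be the exponent in Theorem~\ref{CFMP Theorem}. There is a constant $C=C(n,p,\alpha)$ such that every nonzero $u\in\dot W^{1,p}(\R^n)$ with $\delta_\alpha(u)\leq1$ satisfies
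\begin{equation}\label{eqn: cor}
A(u)^{\alpha\beta_0}\leq C\,\delta_\alpha(u)\,.
\end{equation}
\end{corollary}

From \cite{Neu20}, which was inspired by Hynd and Seuffert \cite{HS21}, we keep the idea of testing \eqref{Sobolev} on the midpoint $(u+v)/2$. The bulk of that proof lies in Clarkson's two inequalities for vector fields, which are still the tools used in recent work such as \cite{DR26, ZZ26}. For $p<2$, the delicate scalar inequality is quoted from \cite{Cla36} and carried over to vector fields by one direct and two reverse Minkowski inequalities. A different argument handles $p\geq2$.

We dispense with all of this by dividing both gradients by their mean length $(|\na u|+|\na v|)/2$. The resulting vectors have lengths $1+s$ and $1-s$. Since one of these numbers lies on each side of $1$, the function $(1+s)^p+(1-s)^p$ has second derivative at least $p(p-1)$, whatever the sign of $p-2$. This fact and the parallelogram law provide all the strict convexity that is needed, and H\"older's inequality does the rest. The price is a factor $4p'$ in the constants, compared with those that Clarkson's inequalities would give.

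The underlying convexity estimates are classical, and what we offer is a short route through them that does not split into cases. The optimal modulus of convexity of $L^p$ is due to Hanner \cite{Han56}; see also \cite{BCL94}, and \cite{Mei84} for an elementary treatment of $p\leq2$. Pointwise bounds with the weight $(|a|+|b|)^{p-2}$, and their use together with H\"older's inequality, are standard in the theory of the $p$-Laplacian. Close relatives of our inequality \eqref{eqn: midpoint}, each obtained by treating the two ranges of $p$ separately, can be found in \cite[Lemma 4.2]{Lin90}, \cite[Theorem 2.1]{KM23}, and \cite[Section 2.2]{ZZ26}. A change of measure also drives Hanche-Olsen's qualitative proof of uniform convexity \cite{HO06}, and Aldaz \cite{Ald08} likewise estimates lengths and directions separately. None of these results is used below.

\section{Proofs of Theorem~\ref{MainThm} and Corollary~\ref{MainCor}}

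We use one elementary inequality, proved in Section~\ref{sec: midpoint}. If $p>1$ and $a,b\in\R^n$ satisfy $|a|+|b|=2$, then
\begin{equation}\label{eqn: midpoint}
\left|\frac{a-b}{2}\right|^2\leq 4p'\left(\frac{|a|^p+|b|^p}{2}-\left|\frac{a+b}{2}\right|^p\right).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
Multiplying $u$ and $v$ by the same constant, we may assume that $\|\na u\|_p=1$. Then $\|\na v\|_p=S\|u\|_{p^*}\leq1$ by \eqref{Sobolev}. Set
\[
w=\frac{|\na u|+|\na v|}{2}\,,\qquad
h=\frac{|\na u-\na v|}{2w}\,,\qquad
M=\left\|\frac{\na u+\na v}{2}\right\|_p,
\]
with $h=0$ where $w=0$. The triangle inequality gives $h\leq1$ and $M\leq\|w\|_p\leq1$. We apply \eqref{eqn: midpoint} to $a=\na u/w$ and $b=\na v/w$ where $w>0$, multiply by $w^p$, and integrate to get
\[
\int h^2w^p\leq4p'(1-M^p)\leq4p'(1-M^\alpha)\,.
\]
Since $\alpha\geq p$ and $\int w^p\leq1$, H\"older's inequality for the measure $w^p\,dx$ gives the first inequality below. The second holds because $h^\alpha\leq h^2$:
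\begin{equation}\label{eqn: upper}
\left\|\frac{\na u-\na v}{2}\right\|_p^\alpha
=\left(\int h^pw^p\right)^{\alpha/p}
\leq\int h^\alpha w^p
\leq4p'(1-M^\alpha)\,.
\end{equation}
Now let $d=\|u-v\|_{p^*}/\|u\|_{p^*}\in[0,2]$. By \eqref{Sobolev}, the triangle inequality, and Bernoulli's inequality,
\[
M^\alpha\geq S^\alpha\left\|\frac{u+v}{2}\right\|_{p^*}^\alpha
\geq S^\alpha\|u\|_{p^*}^\alpha\Big(1-\frac d2\Big)^\alpha
\geq S^\alpha\|u\|_{p^*}^\alpha\Big(1-\frac{\alpha d}{2}\Big).
\]
Thus $1-M^\alpha\leq\|u\|_{p^*}^\alpha\big(\delta_\alpha(u)+\alpha S^\alpha d/2\big)$, and inserting this into \eqref{eqn: upper} gives \eqref{eqn: main}.
\end{proof}

For the corollary, we need the $L^{p^*}$ stability theorem of \cite{CFMP09}. It is phrased in terms of
\[
\lambda(u)=\inf\left\{\frac{\|u-v\|_{p^*}}{\|u\|_{p^*}}\ :\ v\in\M,\ \|v\|_{p^*}=\|u\|_{p^*}\right\}.
\]

\begin{theorem}[Cianchi, Fusco, Maggi, Pratelli]\label{CFMP Theorem}
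For $n\geq2$ and $p\in(1,n)$, there are constants $C$ and $\beta_0\geq1$, depending only on $n$ and $p$, such that $\lambda(u)^{\beta_0}\leq C\,\delta_1(u)$ for all nonzero $u\in\dot W^{1,p}(\R^n)$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{MainCor}]
By convexity, $\delta_\alpha=(S+\delta_1)^\alpha-S^\alpha\geq\alpha S^{\alpha-1}\delta_1$. Taking the infimum over $v$ in \eqref{eqn: main}, and then using Theorem~\ref{CFMP Theorem} and $\delta_\alpha(u)\leq1$, we obtain
\[
A(u)^\alpha\leq C_1\,\delta_\alpha(u)+C_2\,\lambda(u)\leq C\,\delta_\alpha(u)^{1/\beta_0}.\qedhere
\]
\end{proof}

The arXiv version of \cite{Neu20} states the corollary without a bound on the deficit, but with this normalization of $A(u)$ some bound is needed when $\beta_0>1$. Indeed, for $v\in\M$ the quantity $\|\na u-\na v\|_p$ is at least $\|\na u\|_p-S\|v\|_{p^*}$ and at least $S\|v\|_{p^*}-S\|u\|_{p^*}$. Averaging these bounds gives $A(u)\geq\delta_1(u)/2$, so \eqref{eqn: cor} fails as $\delta_1(u)\to\infty$. Theorem~\ref{MainThm} requires no such restriction.

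\section{A midpoint inequality for vectors in $\R^n$}\label{sec: midpoint}

It remains to prove \eqref{eqn: midpoint}. Write $|a|=1+s$ and $|b|=1-s$ with $|s|\leq1$, and let $m=|a+b|/2\leq1$. By the parallelogram law,
\begin{equation}\label{eqn: parallelogram}
\left|\frac{a-b}{2}\right|^2=s^2+(1-m^2)\,.
\end{equation}
The function $f(t)=\frac12\big((1+t)^p+(1-t)^p\big)$ satisfies $f(0)=1$, $f'(0)=0$, and, for $|t|<1$,
\[
f''(t)=\frac{p(p-1)}{2}\Big((1+t)^{p-2}+(1-t)^{p-2}\Big)\geq\frac{p(p-1)}{2}\geq\frac1{2p'}\,,
\]
because one of the two powers is at least $1$. Taylor's theorem therefore gives $s^2\leq4p'(f(s)-1)$. Also, $1-m^2\leq2(1-m)\leq4p'(1-m^p)$. Adding these two estimates bounds \eqref{eqn: parallelogram} by $4p'(f(s)-m^p)$, which is the right-hand side of \eqref{eqn: midpoint}. \qed

\end{document}
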